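\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}{Statement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathrm H}
\newcommand{\CMI}{\mathrm{CMI}}
\newcommand{\eCMI}{\mathrm{eCMI}}

\title{A Counting Proof that Proper Learning Requires\\
Unbounded Conditional Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haghifam, Dziugaite, Moran, and Roy refuted a conjecture of Steinke and
Zakynthinou by showing that, for some VC classes, no proper learner can nearly
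fit its training data while keeping its conditional mutual information (CMI)
bounded. Their proof is a reduction to a sample complexity lower bound, which
in turn rests on a coupon collector analysis. We give a self-contained proof
in two short steps: a count of training sequences and one use of Gibbs'
inequality. The argument also applies to evaluated CMI, and it gives the
optimal order $d\log(n/d)$ for $n$ examples and VC dimension $d$.

We also shorten the proof of the same authors' bound $2k\log 2$ on the CMI of
stable compression schemes of size $k$. The shorter proof does not use
exchangeability and holds for each fixed supersample.
\end{abstract}

\section{Introduction}

This paper concerns the amount of information that a proper learner must
reveal about its training data. We measure it by the \emph{conditional mutual
information} (CMI) of Steinke and Zakynthinou~\cite{SZ}: one example from each
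of $n$ known pairs is used for training, and the CMI is the information that
the output carries about these $n$ choices. Steinke and Zakynthinou showed that
each class of VC dimension $d$ has an empirical risk minimizer with CMI at most
$d\log n+2$. They conjectured that $O(d)$ is attainable if the learner may make
$O(d)$ mistakes on realizable training data~\cite{SZopen}.

Haghifam, Dziugaite, Moran, and Roy~\cite[Thm.~4.4]{HDMR} proved that, for
proper learners, no function of $d$ alone is attainable. This theorem, which
first appeared in their note~\cite{HDMRnote}, is our main subject. Their proof
turns bounded CMI into a risk bound by an inequality of~\cite{SZ}, turns the
risk bound into a sample complexity bound by Markov's inequality, and reaches a
contradiction with the following result.

\begin{theorem}[{Bousquet, Hanneke, Moran, and Zhivotovskiy~\cite[Thm.~11]{BHMZ}}]
\label{thm:bhmz}
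For each $d\ge1$, some class of VC dimension $d$ requires
$\Omega\big(\frac d\epsilon\log\frac1\epsilon+\frac1\epsilon\log\frac1\delta\big)$
examples for proper $(\epsilon,\delta)$-PAC learning, where $\epsilon<1/8$ and
$\delta<1/100$.
\end{theorem}

Most of the work lies inside Theorem~\ref{thm:bhmz}. Lower bounds of this kind
go back to Auer and Ortner~\cite{AO} and Daniely and Shalev-Shwartz~\cite{DS}.
The simplest instance is a folklore example, recorded in~\cite[Sec.~5]{ABC}, in
which the learner has to name the one point missing from the support of a
uniform distribution. The usual analysis has two stages. A coupon collector
estimate, such as~\cite[Lem.~19]{BHMZ}, shows that several points are likely to
be unseen. One then argues that the learner cannot tell which unseen point is
the missing one.

Both stages can be dropped. On $N+1$ points there are $(N+1)^n$ training
sequences of length $n$. Each has probability at most $N^{-n}$, whichever point
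is missing, and the learner names only one point per sequence. Its success
probabilities, \emph{summed over all choices of the missing point}, are
therefore at most $(1+1/N)^n$. This count takes the place of
Theorem~\ref{thm:bhmz}, which we never use.

\subsection{Contributions}

\begin{enumerate}
\item We prove \cite[Thm.~4.4]{HDMR} from the definitions and basic properties
of entropy (Theorem~\ref{thm:main}). As in the original, the learner may be
randomized and may make training mistakes, and a single class defeats every
proposed bound. The proof also covers evaluated CMI, an extension stated
without proof in \cite[Rem.~4.5]{HDMR}.

\item By applying the same count to $d$ copies of the class, we obtain a lower
bound of the optimal order $d\log(n/d)$, with explicit constants, for every
$d\ge1$ and every $n>d$ (Theorem~\ref{thm:rate}).

\item We give a shorter proof of the principal upper bound of that paper, on
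stable compression schemes \cite[Thm.~3.4]{HDMR}, in a form that holds for each
fixed supersample (Theorem~\ref{thm:stable}).
\end{enumerate}

\section{Preliminaries}

Logarithms are natural and $[n]=\{1,\dots,n\}$. A classifier is a function
$h:\cX\to\{0,1\}$, and it \emph{errs} on an example $(x,y)$ if $h(x)\ne y$. Its
risk $R_\cD(h)$ is the probability that it errs on an example drawn from $\cD$.
Its empirical risk $\hat R_s(h)$ is the fraction of entries of the sequence $s$
on which it errs. A distribution or a sequence is \emph{realizable} by a class
$\cH$ if the corresponding risk vanishes for some $h\in\cH$. A set of inputs is
\emph{shattered} if $\cH$ labels it in all possible ways, and the \emph{VC
dimension} is the largest size of a shattered set.

A learner $\cA=(\cA_n)_{n\ge1}$ maps sequences of $n$ examples to classifiers,
possibly using independent randomness. It is \emph{proper} if its outputs lie
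in $\cH$. If a proper learner is specified only on realizable sequences, we
extend it by a fixed member of $\cH$.

\subsection{CMI and evaluated CMI}

The \emph{supersample} $Z=(Z_{b,j})_{b\in\{0,1\},\,j\in[n]}$ has independent
entries with law $\cD$. Let $U$ be uniform on $\{0,1\}^n$ and independent of
$Z$. The learner receives $Z_U=(Z_{U_j,j})_{j\in[n]}$ and returns
$W=\cA_n(Z_U)$. Let $L_{b,j}\in\{0,1\}$ indicate that $W$ errs on $Z_{b,j}$.
Following~\cite{SZ}, define
\[
\CMI_\cD(\cA_n)=I(W;U\mid Z),\qquad
\eCMI_\cD(\cA_n)=I(L;U\mid Z)=n\log2-\Ent(U\mid L,Z).
\]
Since $L$ is a function of $(W,Z)$, we have
$\eCMI_\cD(\cA_n)\le\CMI_\cD(\cA_n)$.

Write $R=\EE R_\cD(W)$ and $\hat R=\EE\hat R_{Z_U}(W)$. Each unused example
$Z_{1-U_j,j}$ has law $\cD$ and is independent of $W$, so
\begin{equation}\label{eq:counts}
\EE\sum_{j=1}^n L_{1-U_j,j}=nR,\qquad \EE\sum_{j=1}^n L_{U_j,j}=n\hat R.
\end{equation}

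\subsection{Errors reveal information}

We use Gibbs' inequality in the following form. If $q$ is a positive function
on $\{0,1\}^n$ that is determined by a random element $V$ and satisfies
$\sum_u q(u)\le1$, then $\Ent(U\mid V)\le-\EE\log q(U)$. This is Jensen's
inequality: with $p$ the conditional law of $U$ given $V$,
$\EE\log\frac{q(U)}{p(U)}\le\log\EE\sum_uq(u)\le0$.

The next lemma is a version, for $0$--$1$ loss, of the fast-rate inequality of
Steinke and Zakynthinou~\cite[Thm.~5.8]{SZ}; see~\cite[Thm.~2.1]{HW} for
evaluated CMI. The proof is their exponential moment argument, with weights
chosen so that it reduces to an identity. The weights express the guess that a
misclassified example was not used for training.

\begin{lemma}\label{lem:info}
For every learner $\cA_n$ and every distribution $\cD$,
\[
\eCMI_\cD(\cA_n)\ \ge\ nR\log\tfrac32-n\hat R\log2 .
\]
\end{lemma}

\begin{proof}
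Put
\[
q(u)=\prod_{j=1}^n\tfrac12\big(1+\tfrac12L_{1-u_j,j}\big)\big(1-\tfrac12L_{u_j,j}\big).
\]
The values of the $j$th factor at $u_j=0$ and $u_j=1$ add up to
$1-\frac14L_{0,j}L_{1,j}$, so $\sum_uq(u)\le1$. Since the entries of $L$ are
$0$ or $1$, Gibbs' inequality and~\eqref{eq:counts} give
\[
\Ent(U\mid L,Z)\le-\EE\log q(U)=n\log2-nR\log\tfrac32+n\hat R\log2 .\qedhere
\]
\end{proof}

\section{Unbounded CMI of Proper Learners}

Haghifam et al.\ refute the conjectures of~\cite{SZopen} on proper learning in
the realizable case by refuting the following weaker claim.

\begin{statement}[{\cite[Statement~1]{HDMR}}]\label{st:conj}
For some real-valued function $f$ and some $c\ge0$, each class of finite VC
dimension $d$ has a proper learner $\cA$ with these two properties for all
$n\ge d$:
\begin{enumerate}
\item[(i)] $\CMI_\cD(\cA_n)\le f(d)$ for every distribution $\cD$;
\item[(ii)] $\EE\hat R_s(\cA_n(s))\le cd/n$ for every realizable sequence $s$
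of length $n$.
\end{enumerate}
\end{statement}

\begin{theorem}\label{thm:main}
Statement~\ref{st:conj} is false. Indeed, there is a class $\cH$ of VC
dimension one such that every proper learner satisfying \textup{(ii)}, for any
constant $c$, has
\[
\sup_{n\ge1}\ \sup_{\cD\ \mathrm{realizable}}\eCMI_\cD(\cA_n)=\infty .
\]
\end{theorem}

\subsection{Guessing a Missing Element}

We first record the count from the introduction. It is an instance of the
standard fact that the success probabilities of a test among distributions
$P_a$ sum to at most $\sum_s\max_aP_a(s)$.

\begin{lemma}\label{lem:count}
Let $E$ be a set of $N+1\ge2$ elements and let $G:E^n\to E$ be a randomized
map. For $a\in E$, let $p_a$ be the probability that $G$ outputs $a$ when its
input is uniform on $(E\setminus\{a\})^n$. Then
$\sum_{a\in E}p_a\le e^{n/N}$.
\end{lemma}

\begin{proof}
Enlarging the inner sum to all of $E^n$ gives
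\[
\sum_{a\in E}p_a
=\frac1{N^n}\sum_{a\in E}\ \sum_{s\in(E\setminus\{a\})^n}\PP(G(s)=a)
\le\frac1{N^n}\sum_{s\in E^n}\sum_{a\in E}\PP(G(s)=a)
=\frac{(N+1)^n}{N^n}\le e^{n/N}.\qedhere
\]
\end{proof}

\subsection{A Class of VC Dimension One}

The class consists of missing-element problems of all sizes, placed side by
side. Let
\[
\cX=\{(m,i)\in\mathbb Z^2:m\ge1,\ 0\le i\le m\},\qquad
\cH=\{h_{m,t}:1\le t\le m\},
\]
where $h_{m,t}$ is the indicator of the pair $\{(m,0),(m,t)\}$. The point
$(1,0)$ is shattered. A shattered pair must admit the labeling $(1,1)$, so it
has the form $\{(m,0),(m,t)\}$. But no member of $\cH$ is $0$ at $(m,0)$ and
$1$ at $(m,t)$. Hence $\cH$ has VC dimension one.

For a given $m$, consider the set $E_m=\{a_0,\dots,a_m\}$ of examples
\[
a_0=\big((m,0),1\big),\qquad a_i=\big((m,i),0\big)\quad(i\in[m]).
\]
\emph{Every member of $\cH$ errs on exactly one example in $E_m$}: the
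classifier $h_{m,t}$ errs on $a_t$, and $h_{m',t}$ with $m'\ne m$ errs on
$a_0$. (In the terminology of~\cite{BHMZ}, $E_m$ is a hollow star.)

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cA$ be a proper learner for $\cH$ satisfying (ii). Given a positive
integer $\lambda$, choose an integer $m\ge2e^\lambda$ and set $n=\lambda m$.
For $t\in[m]$, let $\cD_t$ be uniform on $E_m\setminus\{a_t\}$. This
distribution is realized by $h_{m,t}$.

Let $G(s)$ be the example in $E_m$ on which $\cA_n(s)$ errs. By
Lemma~\ref{lem:count} with $N=m$, some $t\in[m]$ has
$p_{a_t}\le e^\lambda/m\le\frac12$. Under $\cD_t$, the output has risk $1/m$
unless $G=a_t$, so $nR\ge n/(2m)=\lambda/2$. The training sequence is
realizable, so $n\hat R\le c$ by (ii). Lemma~\ref{lem:info} now gives
\[
\CMI_{\cD_t}(\cA_n)\ \ge\ \eCMI_{\cD_t}(\cA_n)\ \ge\
\frac\lambda2\log\frac32-c\log2 .
\]
As $\lambda$ is arbitrary, the supremum is infinite, and (i) fails whatever the
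value of $f(1)$.
\end{proof}

\begin{remark}[Comparison with the proof in~\cite{HDMR}]
Both proofs show that a proper learner has risk much larger than $1/n$ and
conclude that it reveals much information. Lemma~\ref{lem:info} plays the role
of the inequality that~\cite{HDMR} quotes from~\cite{SZ}. The main saving is in
the risk bound, where Lemma~\ref{lem:count} replaces Theorem~\ref{thm:bhmz}
together with its proof. We neither estimate the number of unseen points nor
condition on the sample. Since we work with expected risk throughout, the
passage to $(\epsilon,\delta)$-sample complexity also disappears.
\end{remark}

\subsection{The Optimal Rate in Every Dimension}

The same two lemmas, applied to $d$ copies of $\cH$, give a quantitative form
of Theorem~\ref{thm:main}. The proof is in Appendix~\ref{app:rate}.

\begin{theorem}\label{thm:rate}
For every $d\ge1$ there is a countable class $\cH_d$ of VC dimension $d$ with
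the following property. For every $n>d$ and every proper learner $\cA_n$, some
realizable distribution $\cD$ satisfies
\[
nR\ge\frac d6\log\frac nd
\qquad\text{and}\qquad
\eCMI_\cD(\cA_n)\ge\frac d{15}\log\frac nd-n\hat R\log2 .
\]
\end{theorem}

\begin{remark}[Optimality]
Under (ii), the subtracted term is at most $cd\log2$. The lower bound is thus
of order $d\log(n/d)$ once $n/d$ is large in terms of $c$. This matches the
upper bound argument of~\cite{SZ}. Enumerate $\cH_d$ and return the first
empirical risk minimizer. Given $Z$, the output is determined by its labeling
of $Z$, since it is the first classifier with that labeling. By the
Sauer--Shelah lemma there are at most $(2en/d)^d$ such labelings, so the CMI is
at most $d\log(2en/d)$.
\end{remark}

\section{CMI of Stable Compression Schemes on a Fixed Supersample}

A compression scheme $(\kappa,\rho)$ of size $k$ selects a subsequence
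$\kappa(s)$ of length $k$ from the training sequence $s$ and returns the
classifier $\rho(\kappa(s))$. The only consequence of \emph{stability}
(\cite{BHMZ}, \cite[Def.~3.3]{HDMR}) that we need is the following.
\begin{itemize}
\item[$(*)$] If $s$ is realizable and $s'$ is obtained from $s$ by deleting one
entry that $\kappa$ did not select, then $\rho(\kappa(s'))=\rho(\kappa(s))$.
\end{itemize}

\begin{theorem}\label{thm:stable}
Let $(\kappa,\rho)$ be a compression scheme of size $k$ satisfying $(*)$, let
$n\ge k$, and let $\cA_n=\rho\circ\kappa$. For every $2\times n$ array $z$
whose entries form a realizable sequence,
\[
I(\cA_n(z_U);U)\le2k\log2 .
\]
Consequently, $\CMI_\cD(\cA_n)\le2k\log2$ for every realizable $\cD$.
\end{theorem}

\begin{proof}
For $u\in\{0,1\}^n$, put $w(u)=\cA_n(z_u)$ and let $K(u)\subseteq[n]$ be the
$k$ positions selected from $z_u$. (If examples repeat, fix any choice of
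positions.) Let $u^j$ be $u$ with bit $j$ flipped. Deleting position $j$ from
$z_u$ and from $z_{u^j}$ leaves the same sequence. By $(*)$, therefore,
$w(u)=w(u^j)$ unless $j\in K(u)$ or $j\in K(u^j)$. As $U^j$ has the same law as
$U$,
\begin{equation}\label{eq:flip}
\sum_{j=1}^n\PP\big(w(U)\ne w(U^j)\big)\le2\sum_{j=1}^n\PP\big(j\in K(U)\big)=2k .
\end{equation}
Let $W=w(U)$, and write $U_{<j}$ for the bits before the $j$th and $U_{-j}$ for
all bits but the $j$th. By the chain rule, and because conditioning does not
increase entropy,
\[
I(W;U)=\sum_j\big[\log2-\Ent(U_j\mid W,U_{<j})\big]
\le\sum_j\big[\log2-\Ent(U_j\mid W,U_{-j})\big].
\]
Given $(W,U_{-j})$, the bit $U_j$ is determined if $w(U)\ne w(U^j)$ and is
uniform otherwise. So the $j$th term on the right equals
$\PP(w(U)\ne w(U^j))\log2$, and~\eqref{eq:flip} gives the first claim. If $\cD$
is realizable, then so is $Z$ almost surely, and averaging over $Z$ gives the
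second.
\end{proof}

The hard-margin SVM for halfspaces in $\mathbb R^d$ is a stable compression
scheme of size $d+1$~\cite{BHMZ}. As in~\cite[Thm.~3.1]{HDMR}, it follows that
its CMI is at most $2(d+1)\log2$ for every realizable distribution. (For
$n\le d$, the trivial bound $n\log2$ suffices.)

\begin{remark}[Comparison with the proof in~\cite{HDMR}]
The chain rule step is the one used there; see also~\cite[Lem.~3.7]{FS}. The
difference is~\eqref{eq:flip}. Haghifam et al.\ compare two neighboring
training sequences with their \emph{union}, a sample of size $n+1$, and bound
the flip probability using exchangeability, the symmetry of $\kappa$, and a
ratio of binomial coefficients. Comparing the two sequences with their
\emph{common part} needs none of these. Charging each edge of the cube to one
of its endpoints is in the spirit of the edge orientations of Haussler,
Littlestone, and Warmuth~\cite{HLW}.
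\end{remark}

\section{Scope and Open Questions}

We have not revisited the results of~\cite{HDMR} on the star number, the
universality of evaluated CMI, or the one-inclusion graph algorithm.

Properness enters our lower bound at one point: it forces the output to err
somewhere on $E_m$. For evaluated CMI this assumption cannot be removed, since
Hanneke and Wang~\cite{HW} construct, for every VC class, an improper learner
with evaluated CMI $O(d)$ and expected empirical risk $O(d/n)$ in the
realizable case. They leave open whether an improper learner can achieve the
same for CMI itself.

\begin{thebibliography}{99}

\bibitem{SZ}
T.~Steinke and L.~Zakynthinou.
Reasoning about generalization via conditional mutual information.
\emph{COLT}, 2020. arXiv:2001.09122.

\bibitem{SZopen}
T.~Steinke and L.~Zakynthinou.
Open problem: Information complexity of VC learning.
\emph{COLT}, PMLR 125:3857--3863, 2020.

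\bibitem{HDMR}
M.~Haghifam, G.~K. Dziugaite, S.~Moran, and D.~M. Roy.
Towards a unified information-theoretic framework for generalization.
\emph{NeurIPS}, 2021. arXiv:2111.05275.

\bibitem{HDMRnote}
M.~Haghifam, G.~K. Dziugaite, S.~Moran, and D.~M. Roy.
On the information complexity of proper learners for VC classes in the
realizable case. arXiv:2011.02970, 2020.

\bibitem{BHMZ}
O.~Bousquet, S.~Hanneke, S.~Moran, and N.~Zhivotovskiy.
Proper learning, Helly number, and an optimal SVM bound.
\emph{COLT}, 2020. arXiv:2005.11818.

\bibitem{AO}
P.~Auer and R.~Ortner.
A new PAC bound for intersection-closed concept classes.
\emph{Machine Learning}, 66:151--163, 2007.

\bibitem{DS}
A.~Daniely and S.~Shalev-Shwartz.
Optimal learners for multiclass problems.
\emph{COLT}, 2014.

\bibitem{ABC}
S.~Arunachalam, A.~Belovs, A.~M. Childs, R.~Kothari, A.~Rosmanis, and
R.~de~Wolf.
Quantum coupon collector. arXiv:2002.07688, 2020.

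\bibitem{HW}
S.~Hanneke and J.~Wang.
The optimal information complexity of VC learning.
arXiv:2610.10600, 2026.

\bibitem{FS}
V.~Feldman and T.~Steinke.
Calibrating noise to variance in adaptive data analysis.
\emph{COLT}, 2018.

\bibitem{HLW}
D.~Haussler, N.~Littlestone, and M.~K. Warmuth.
Predicting $\{0,1\}$-functions on randomly drawn points.
\emph{Information and Computation}, 115(2):248--292, 1994.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

Let $\cH_d$ consist of the functions $(r,x)\mapsto g_r(x)$ on $[d]\times\cX$,
where $g_1,\dots,g_d\in\cH$. A set is shattered exactly when its part in each
copy of $\cX$ is shattered by $\cH$, so $\cH_d$ has VC dimension $d$.

Fix $m\ge1$, and let $a_{r,0},\dots,a_{r,m}$ be the $r$th copy of $E_m$. The
output $\cA_n(s)$ errs on exactly one of these examples; call it $G_r(s)$. For
$t\in[m]^d$, let $\cD_t$ be uniform on the $dm$ examples $a_{r,i}$ with
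$r\in[d]$ and $i\ne t_r$. It is realized by taking $g_r=h_{m,t_r}$. Writing
$\PP_t$ for probabilities when the data are drawn from $\cD_t$, the expected
risk under $\cD_t$ is
\begin{equation}\label{eq:riskd}
R(t)=\frac1{dm}\sum_{r=1}^d\big(1-\PP_t(G_r=a_{r,t_r})\big).
\end{equation}

Fix $r$ and all coordinates of $t$ except $t_r$. The set
$E=\operatorname{supp}(\cD_t)\cup\{a_{r,t_r}\}$ has $dm+1$ elements, does not
depend on $t_r$, and contains every value of $G_r$. Lemma~\ref{lem:count} with
$N=dm$ gives
\[
\sum_{t_r=1}^m\PP_t(G_r=a_{r,t_r})\le e^{n/(dm)} .
\]
Averaging~\eqref{eq:riskd} over $t\in[m]^d$, we find some $t$ with
\[
R(t)\ge\frac1m\Big(1-\frac{e^{n/(dm)}}m\Big).
\]

Now put $\nu=n/d>1$ and take $m=\lceil2\nu/\log\nu\rceil$. Since
$\log\nu\le\sqrt\nu$, we have $2\sqrt\nu\le m\le3\nu/\log\nu$. Also
$e^{\nu/m}\le\sqrt\nu\le m/2$. Hence
\[
nR(t)\ge\frac{d\nu}{2m}\ge\frac d6\log\nu ,
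\]
which is the first claim. The second follows from Lemma~\ref{lem:info} and
$\log\frac32>\frac25$. \qed

\end{document}
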